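\documentclass{amsart}
\usepackage{amssymb}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon }
\newcommand{\set}[1]{\{ #1 \}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\title[Arbitrary alphabets]{Generalized Komornik--Loreti constants of arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11A63, Secondary: 37B10, 28A80}
\keywords{Unique expansion, noninteger base, generalized golden ratio, Komornik--Loreti constant, entropy, Hausdorff dimension, devil's staircase}

\begin{document}

\begin{abstract}
For the digits $0$ and $1$ the set of numbers with a unique expansion becomes uncountable at a transcendental base, the Komornik--Loreti constant. We study this transition for every finite alphabet of real numbers, in all bases in which the expansions fill an interval. We prove that a single critical base separates countability from positive dimension, that the dimension is jointly continuous in the base and the alphabet, and that the entropy is a devil's staircase. We also show that transcendence is exceptional: for three or more letters the critical base is a locally algebraic function of the digits, outside a closed set of codimension at least one.
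\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The study of unique expansions in noninteger bases began with the work of Erd\H os, Horv\'ath and Jo\'o \cite{EHJ}. Let $A=\set{a_1,\ldots,a_J}$ be an alphabet of real numbers $a_1<\cdots<a_J$ and let $q>1$. An expansion of $x$ is a sequence $(c_i)$ of letters $c_i\in\set{1,\ldots,J}$ such that
\begin{equation*}
\pi(c):=\sum_{i=1}^\infty\frac{a_{c_i}}{q^i}=x.
\end{equation*}
By a theorem of Pedicini \cite{Ped} these sums fill an interval exactly when
\begin{equation}\label{11}
1<q\le Q_A:=1+\frac{a_J-a_1}{\max_k (a_{k+1}-a_k)}.
\end{equation}
We write $U(A,q)$ for the set of numbers having exactly one expansion.

For $A=\set{0,1}$ there are two critical bases. Nontrivial unique expansions appear beyond the golden ratio. The second threshold $K\approx1.78723$ was introduced by Komornik and Loreti \cite{KL1}, and it is transcendental \cite{AC}. Glendinning and Sidorov \cite{GS1} proved that $U(A,q)$ is countable for $q<K$, uncountable of dimension zero for $q=K$, and of positive dimension for $q>K$. The same picture holds for the alphabets $\set{0,1,\ldots,M}$, again with a transcendental threshold \cite{B,KL2,KLD}. For these alphabets the dimension is continuous in $q$ and the entropy is a devil's staircase, by Komornik, Kong and Li \cite{KKL} and Allaart and Kong \cite{AK}.

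Much less is known when the digits are not equally spaced. Komornik, Lai and Pedicini \cite{KLP} attached to every alphabet a generalized golden ratio $G_A\in(1,Q_A]$: nontrivial unique expansions exist for $q>G_A$ and do not exist for $q<G_A$. They computed it for three letters and found a function that is piecewise algebraic outside a Cantor set. Baker and Steiner \cite{BS} showed that this set has dimension zero, and that $G_A$ is continuous for any number of letters. The second threshold of ternary alphabets was studied by Komornik and Pedicini \cite{KP}, and Steiner \cite{S} determined its analogue for the expansions over $\set{0,1,m}$ that avoid the digit $0$. Systems with two branches are treated in \cite{GS2,KSZ,LM}.

Here we consider all finite alphabets. Translating the digits does not affect uniqueness, so we identify $A$ with its vector of gaps $g_k:=a_{k+1}-a_k$ in the space $\mathcal A_J:=(0,\infty)^{J-1}$. Dimension means Hausdorff dimension, and finite sets are called countable.

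\begin{theorem}\label{t11}
For every $J\ge2$ there is a locally Lipschitz function $A\mapsto K_A\ge G_A$ on $\mathcal A_J$ with the following properties, where $U(A,q)$ is considered for the bases \eqref{11}:
\smallskip

(a) $U(A,q)$ is countable if $q<K_A$, it has dimension zero if $q=K_A$, and it has positive dimension if $q>K_A$;
\smallskip

(b) $\dim U(A,q)$ is a continuous function of the pair $(A,q)$;
\smallskip

(c) for each $A$ the function $q\mapsto \log q\cdot\dim U(A,q)$ is nondecreasing, and it is locally constant outside a closed set of Lebesgue measure zero;
\smallskip

(d) if $J\ge3$, there is a closed set $E\subset\mathcal A_J$ with $\dim E\le J-2$ such that every alphabet outside $E$ has a neighbourhood on which $q=K_A$ solves one fixed equation
\begin{equation}\label{12}
\sum_{i=1}^\infty\frac{a_{s_i}-a_1}{q^i}=a_{k+1}-a_k
\qquad\text{or}\qquad
\sum_{i=1}^\infty\frac{a_J-a_{s_i}}{q^i}=a_{k+1}-a_k
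\end{equation}
with an eventually periodic sequence $(s_i)$. The same holds for $G_A$. Moreover, $U(A,K_A)$ is countable whenever $A\notin E$ and $K_A\le Q_A$.
\end{theorem}

Part (d) is the principal new assertion. It extends the piecewise algebraic structure found in \cite{KLP} to any number of letters and to the second threshold. It also shows that two well-known features of equally spaced digits, the transcendence of the threshold and the uncountability of the univoque set at the threshold, are atypical.

\begin{corollary}\label{c12}
Fix $J\ge3$. Among the alphabets of integers $0=a_1<\cdots<a_J\le M$, the proportion of those for which $G_A$ and $K_A$ are algebraic numbers tends to one as $M\to\infty$.
\end{corollary}

An explicit instance is given in Example \ref{e51}. We do not obtain a combinatorial list of the sequences occurring in \eqref{12}, as \cite{KLP} does for the ternary golden ratio, and we do not describe $U(A,q)$ for $q>Q_A$. If $K_A>Q_A$, then only the first case of (a) occurs.

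Section \ref{s2} replaces the univoque set by a closed subshift. Parts (a)--(c) are proved in Section \ref{s3}, using ideas from the theory of horseshoes \cite{H,Ka} and of maps with holes \cite{Ur}. In Section \ref{s4} we show that aperiodic behaviour at zero entropy requires two of the uniqueness conditions to be critical at once. In Section \ref{s5} we show that for $J\ge3$ these two conditions never define the same hypersurface, and we deduce part (d).

\section{Weakly univoque sequences}\label{s2}

From now on $a_1=0$, and we allow every base $q>1$. We put
\begin{equation*}
\delta:=\min_k g_k\quad\text{and}\quad \ell:=\frac{a_J}{q-1}.
\end{equation*}
Thus $\pi$ maps $\set{1,\ldots,J}^{\NN}$ into $[0,\ell]$. Sequences are ordered lexicographically and $\sigma$ is the shift. A \emph{subshift} is a closed set $W$ with $\sigma W\subset W$. It is \emph{nontrivial} if it contains a sequence other than $1^\infty$ and $J^\infty$. We write $B_n(W)$ for its set of blocks of length $n$, and $h(W):=\inf_n n^{-1}\log\#B_n(W)$ for its entropy; the infimum is also a limit.

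\begin{definition}
A \emph{constraint} is a symbol $\kappa=(j,+)$ with $j<J$ or $\kappa=(j,-)$ with $j>1$. It \emph{applies} to the sequences $c$ with $c_1=j$, and for these we set
\begin{equation*}
F_{(j,+)}(c):=\frac{\pi(\sigma c)}{g_j},\qquad
F_{(j,-)}(c):=\frac{\ell-\pi(\sigma c)}{g_{j-1}}.
\end{equation*}
The sign is the \emph{type} of the constraint. The constraints $(k,+)$ and $(k+1,-)$ are said to \emph{belong to the $k$th gap}.
\end{definition}

Whenever we write $F_\kappa(c)$, or $F_\kappa(c;A,q)$ to show the parameters, it is understood that $\kappa$ applies to $c$. Reversing the order of the gaps and replacing each letter $j$ by $J+1-j$ exchanges the two types. We refer to this as \emph{symmetry}.

We rely on Pedicini's criterion \cite{Ped}; see also \cite[Section 2]{KLP}.

\begin{theorem}\label{t21}
If $1<q\le Q_A$, then $c$ is the only expansion of $\pi(c)$ if and only if $F_\kappa(\sigma^nc)<1$ for all $n\ge0$ and all $\kappa$.
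\end{theorem}

For a sequence $s$ and $z=1/q$ we have
\begin{equation}\label{21}
\pi(s)=\sum_{k=1}^{J-1}g_k\sum_{i:\,s_i>k}z^i
\quad\text{and}\quad
\ell-\pi(s)=\sum_{k=1}^{J-1}g_k\sum_{i:\,s_i\le k}z^i.
\end{equation}
Given another alphabet $A'$, put $\rho=\rho(A,A'):=\max_k(g_k'/g_k)/\min_k(g_k'/g_k)$, which is symmetric in $A$ and $A'$. Then \eqref{21} gives
\begin{equation}\label{22}
F_\kappa(c;A',q')\le\rho\,\frac{q}{q'}\,F_\kappa(c;A,q)\quad\text{for}\quad q'\ge q.
\end{equation}
If $c$ and $d$ have the same first $n\ge 1$ letters, then
\begin{equation}\label{23}
|F_\kappa(c)-F_\kappa(d)|\le(\ell/\delta)\,q^{1-n}.
\end{equation}

\begin{definition}
For $t>0$ consider the subshift
\begin{equation*}
V_t=V_t(A,q):=\set{c\ :\ F_\kappa(\sigma^nc)\le t\text{ for all }n\ge0\text{ and all }\kappa}.
\end{equation*}
The elements of $V=V(A,q):=V_1(A,q)$ are called \emph{weakly univoque}, and we write $h(A,q):=h(V)$. If $b\in V$ and $F_\kappa(b)=1$, then $b$ is a \emph{boundary sequence} of $\kappa$, and $\kappa$ is \emph{active}.
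\end{definition}

Let $V^{[N]}\supset V$ be the subshift of finite type formed by the sequences all of whose blocks of length $N$ lie in $B_N(V)$.

\begin{lemma}\label{l22}
Fix $(A,q)$.\smallskip

(a) We have $V_t(A,q)\subset V(A,tq)$ for $t\ge1$, and $V(A,q)\subset V(A',\rho q)$.
\smallskip

(b) Given $0<\eps<1$, we have $V_{1-\eps}\subset V(A',q')\subset V_{1+\eps}$ for all $(A',q')$ near $(A,q)$.
\smallskip

(c) Each $V_{1+\eps}$ with $\eps>0$ contains some $V^{[N]}$, and each $V^{[N]}$ contains some $V_{1+\eps}$.
\smallskip

(d) If $\kappa$ is not active, then $F_\kappa\le1-\eps$ on $V_{1+\eps}$ for some $\eps>0$. A subshift of $V$ without boundary sequences lies in $V_t$ for some $t<1$.
\smallskip

(e) If no constraint is active, then the same is true at all $(A',q')$ near $(A,q)$, and there $V(A',q')=V$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{22}, and (b) from the continuity of $F_\kappa$ in $(A,q)$, which is uniform in $c$. The first half of (c) follows from \eqref{23}. The compact sets $V_{1+\eps}$ decrease to $V$ as $\eps\searrow0$, so $B_N(V_{1+\eps})=B_N(V)$ for small $\eps$. This gives the second half, and (d) follows from compactness in the same way.

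In (e) we have $V=V_t$ for some $t<1$ by (d). Hence $V^{[N]}=V$ for large $N$ by \eqref{23}. By (c) we get $V_{1-\eps}=V_{1+\eps}$ for small $\eps$, and we conclude by (b).
\end{proof}

We call $(A,q)$ \emph{separated} if $\ell\ne g_k$ for all $k$. For a given alphabet this excludes only finitely many bases.

\begin{lemma}\label{l23}\mbox{}

(a) The sequences of $V$ with values in a given interval of length $<\delta q^{-N}$ have at most two different prefixes of length $N$. In particular, there are only finitely many boundary sequences.
\smallskip

(b) Let $(A,q)$ be separated. There exist $\eps,\gamma>0$ such that
\begin{equation}\label{24}
\pi(d)-\pi(c)\ge\gamma q^{-n}
\end{equation}
whenever $c<d$ belong to $V_{1+\eps}(A,q)$ and first differ at position $n$. For all $(A',q')$ near $(A,q)$ the corresponding map $\pi$ is also strictly increasing on $V_{1+\eps}(A,q)$.
\end{lemma}

\begin{proof}
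Let $c<d$ first differ at position $n$. Write $j=c_n$, $j'=d_n$ and
\begin{equation*}
D:=q^n(\pi(d)-\pi(c))=a_{j'}-a_j+\pi(\sigma^nd)-\pi(\sigma^nc).
\end{equation*}

(a) If $c,d\in V$, then $\pi(\sigma^nc)\le g_j$ and $\pi(\sigma^nd)\ge\ell-g_{j'-1}$. Therefore
\begin{equation*}
D\ge a_{j'}-a_{j+1}+\pi(\sigma^nd)\quad\text{and}\quad D\ge\ell-\pi(\sigma^nc).
\end{equation*}
If $n\le N$ and $D<\delta q^{n-N}$, the two prefixes must be of the form $w\,j\,J^{N-n}$ and $w\,(j+1)\,1^{N-n}$. These words are consecutive in the lexicographic order, and three words cannot be pairwise consecutive. Letting $N\to\infty$ we see that $\pi$ is at most two-to-one on $V$, which gives the last assertion.
\smallskip

(b) If $g_j>\ell$, then $D\ge g_j-\ell$. If $g_j<\ell$ and $c,d\in V_{1+\eps}$, then
\begin{equation*}
D\ge g_{j'-1}+\ell-(1+\eps)g_{j'-1}-(1+\eps)g_j\ge\ell-g_j-2\eps a_J.
\end{equation*}
This gives \eqref{24} for small $\eps$. Finally, the expression for $D$ is continuous in $(A,q)$, uniformly in $c$ and $d$.
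\end{proof}

\begin{corollary}\label{c24}
If $q\le Q_A$, then the unique expansions form a subset of $V$ with countable complement, and
\begin{equation*}
\dim U(A,q)=\frac{h(A,q)}{\log q}.
\end{equation*}
\end{corollary}

\begin{proof}
By Theorem \ref{t21} the complement consists of sequences ending with a boundary sequence, so it is countable. Give $V$ the metric $q^{-n}$, where $n$ is the first position of disagreement. Its dimension is then $h(V)/\log q$ by Furstenberg's formula for subshifts \cite{F}. The map $\pi$ is Lipschitz, and by Lemma \ref{l23} (a) it cannot lower the dimension.
\end{proof}

\section{Entropy and dimension}\label{s3}

The next lemma, together with Corollary \ref{c24}, gives Theorem \ref{t11} (b). The construction by return words is a symbolic version of Katok's \cite{Ka}.

\begin{lemma}\label{l31}
The function $h(A,q)$ is continuous on $\mathcal A_J\times(1,\infty)$.
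\end{lemma}

\begin{proof}
By Lemma \ref{l22} (b) it suffices to fix $(A,q)$ and to prove that $h(V_t)\to h:=h(V)$ as $t\to1$. For $t\searrow1$ this follows from Lemma \ref{l22} (c), because $h(V^{[N]})\le N^{-1}\log\#B_N(V)$.

For $t\nearrow1$ we may assume $h>0$. Take an ergodic measure $\mu$ of entropy $h$ on $V$; it has no atoms. Extend it to an invariant measure on two-sided sequences $c=(c_i)_{i\in\ZZ}$, and write $c^{(n)}:=c_{1-n}c_{2-n}\cdots\in V$.
\medskip

\emph{First step.} For almost every $c$ there is a number $\lambda>0$ such that
\begin{equation}\label{31}
F_\kappa(c^{(n)})\le1-\lambda q^{-n}\quad\text{for all $n\ge1$ and all $\kappa$.}
\end{equation}

Put $\lambda_0:=\delta/(2a_J)$. By Lemma \ref{l23} (a), the sequences $d\in V$ with $F_\kappa(d)>1-\lambda_0q^{-n}$ for some $\kappa$ have at most $4J$ prefixes of length $n$. Those of these prefixes whose cylinders have measure $\le e^{-nh/2}$ have total measure $\le4Je^{-nh/2}$, which is summable in $n$. By the Shannon--McMillan--Breiman theorem, for almost every $c$ the cylinder of $c_{1-n}\cdots c_0$ has measure $\le e^{-nh/2}$ for all large $n$. The Borel--Cantelli lemma now gives the inequality \eqref{31} with $\lambda=\lambda_0$ for all large $n$. Almost surely no $c^{(n)}$ is a boundary sequence, so the remaining values of $n$ are covered by decreasing $\lambda$.
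\medskip

\emph{Second step.} Fix $0<\lambda<1$ such that \eqref{31} holds on a set $Z$ of positive measure. By \eqref{23} there is an $r$ such that agreement in the first $n+r$ letters implies that the values of $F_\kappa$ differ by at most $\lambda q^{-n}/2$. Shrinking $Z$, we may assume that $c_1\cdots c_r$ is the same word $u$ for all $c\in Z$.

For $n\ge r$ let $W_n$ be the set of words $c_{1-n}\cdots c_0$ with $c\in Z\cap\sigma^nZ$. They all begin with $u$. By ergodicity $\mu(Z\cap\sigma^nZ)\ge\mu(Z)^2/2$ for infinitely many $n$. Given $\eta>0$, the Shannon--McMillan--Breiman theorem shows that $\#W_n\ge e^{n(h-\eta)}$ for some such $n$.

Consider any shift $d$ of an infinite concatenation of words from $W_n$. It begins with a suffix of one of these words, of some length $1\le k\le n$, followed by $u$. Hence it agrees in its first $k+r$ letters with $c^{(k)}$ for some $c\in Z$, and
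\begin{equation*}
F_\kappa(d)\le1-\lambda q^{-k}/2\le t:=1-\lambda q^{-n}/2.
\end{equation*}
All these concatenations therefore belong to $V_t$, so that $h(V_t)\ge h-\eta$.
\end{proof}

The entropy is nondecreasing in $q$ by Lemma \ref{l22} (a). It vanishes for $q<G_A$ by Corollary \ref{c24}, and it equals $\log J$ for large $q$. This justifies the following definition and shows that $K_A\ge G_A$.

\begin{definition}
The \emph{generalized Komornik--Loreti constant} of $A$ is
\begin{equation*}
K_A:=\max\set{q>1\ :\ h(A,q)=0}.
\end{equation*}
\end{definition}

\begin{lemma}\label{l32}\mbox{}

(a) We have $|\log K_{A'}-\log K_A|\le\log\rho(A,A')$.
\smallskip

(b) If $q<K_A$, then $V(A,q)$ is countable.
\end{lemma}

\begin{proof}
(a) Lemma \ref{l22} (a) gives $K_{A'}\le\rho K_A$, and we may exchange $A$ and $A'$.
\smallskip

(b) For some $N$ we have $V\subset V^{[N]}\subset V_{K_A/q}\subset V(A,K_A)$. Thus $V^{[N]}$ is a subshift of finite type with zero entropy, and such a subshift is countable.
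\end{proof}

In view of Corollary \ref{c24} this proves the Lipschitz property and part (a) of Theorem \ref{t11}. Part (c) follows from Lemma \ref{l22} (e) and the next lemma.

\begin{lemma}\label{l33}\mbox{}

(a) If $(A,q)$ is separated, then $h(A,q)<\log q$.
\smallskip

(b) For each $A$, the bases in which some constraint is active form a closed subset of $(1,\infty)$ of measure zero.
\end{lemma}

\begin{proof}
(a) Otherwise $\#B_n(V)\ge q^n$ for all $n$. By \eqref{24} the $\gamma q^{-n}/2$-neighbourhood of the compact set $X:=\pi(V)$ then has measure at least $\gamma$. Hence $X$ has positive measure. Let $x=\pi(c)$ be a density point. By \eqref{24} the map $y\mapsto\pi(\sigma^nc)+q^n(y-x)$ sends the points $y\in X$ with $|y-x|<\gamma q^{-n}$ into $X$. So the relative measure of $X$ tends to one along a sequence of intervals of length $2\gamma$, and by compactness $X$ contains an interval.

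The parts of $X$ corresponding to the different first letters are disjoint compact sets. A longest interval of $X$ lies in one of them, and a map $y\mapsto qy-a_j$ sends it to a longer interval of $X$. This is a contradiction.
\smallskip

(b) The set is closed by Lemma \ref{l22} (e). By (a) and Lemma \ref{l31}, all but finitely many bases have a neighbourhood $[q_-,q_+]$ with $h(A,q_+)<\log q_-$. Let $q\le q'$ lie in this interval, and let $b,b'$ be boundary sequences of the same constraint in the bases $q,q'$. Both belong to $V(A,q_+)$. If they have the same first $n$ letters, then by \eqref{22} and \eqref{23}
\begin{equation}\label{32}
\frac{q'}{q}\le F_\kappa(b';A,q)\le1+O(q_-^{-n}).
\end{equation}
Our set is thus covered in $[q_-,q_+]$ by $2J\cdot\#B_n(V(A,q_+))$ intervals of length $O(q_-^{-n})$. Their total length tends to zero.
\end{proof}

\section{Boundary sequences at zero entropy}\label{s4}

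In this section $(A,q)$ is separated and $h(A,q)=0$. Then $\pi$ is injective on $V$, so each active constraint has exactly one boundary sequence. We call a sequence \emph{aperiodic} if it is not eventually periodic, and we write $\omega(c)$ for the set of limits of the subsequences of $(\sigma^nc)$.

\begin{lemma}\label{l41}
If $c\in V$ is aperiodic, then $\omega(c)$ contains an aperiodic boundary sequence of each type.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider type $-$. We assume that $\omega(c)$ contains no aperiodic boundary sequence of this type, and we show that $h(V)>0$.
\medskip

\emph{First step: three kinds of constraints.} Call a constraint \emph{slack} if it has no boundary sequence in $\omega(c)$, and \emph{periodic} if it has an eventually periodic boundary sequence. All other constraints have type $+$ by our assumption. After removing an initial block of $c$, there is an $\eta>0$ such that
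\begin{equation}\label{41}
F_\kappa(\sigma^nc)\le1-\eta\quad\text{for all $n\ge0$ and all slack $\kappa$.}
\end{equation}
Let $P$ be the finite set of values of all shifts of the eventually periodic boundary sequences.
\medskip

\emph{Second step: choice of return words.} The numbers $x_n:=\pi(\sigma^nc)$ are distinct. Choose $n_0<n_1<\cdots$ such that $(x_{n_i})$ is strictly monotone, and denote its limit by $x$.

If some constraint is neither slack nor periodic, we choose this subsequence \emph{increasing}. This is possible: the boundary sequence $b$ of that constraint lies in $\omega(c)$ and has type $+$, so every shift of $c$ with the same first letter as $b$ has value $\le\pi(b)$.

Let $H$ be an open interval with endpoint $x$, on the same side of $x$ as the points $x_{n_i}$, disjoint from $P$, and of length $r<\min\set{\gamma,\eta\delta}$. Omitting the first terms of the subsequence we may assume that $\Delta:=|x-x_{n_0}|<r(q-1)/q$. Let $H'$ be the closed interval of length $\Delta/(q-1)$ that starts at $x_{n_0}$ and extends away from $x$. Then $H$ contains $H'$ and all the points $x_{n_i}$.

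For a word $w$ let $\varphi_w$ be the affine map of slope $q^{-|w|}$ with $\pi(wd)=\varphi_w(\pi(d))$. For $w_i:=c_{n_0+1}\cdots c_{n_i}$, $i\ge1$, we have
\begin{equation*}
\varphi_{w_i}(y)=x_{n_0}+q^{-|w_i|}(y-x_{n_i}).
\end{equation*}
These maps send $H'$ into itself. Hence every infinite concatenation of the words $w_i$ has its value in $H'$.
\medskip

\emph{Third step: these concatenations belong to $V$.} A shift of a concatenation has the form $wd$, where $w$ is a nonempty suffix of some $w_i$ and $d$ is again a concatenation. We compare it with $e:=w\,\sigma^{n_i}c$, which is a shift of $c$. If $\kappa$ applies to these sequences and belongs to the $k$th gap, then
\begin{equation}\label{42}
F_\kappa(wd)-F_\kappa(e)=\pm\, q^{1-|w|}\,\frac{\pi(d)-x_{n_i}}{g_k},
\end{equation}
where the sign is the type of $\kappa$. We show that $F_\kappa(wd)\le1$.

If $\kappa$ is slack, this follows from \eqref{41}, because the modulus of \eqref{42} is less than $r/\delta<\eta$.

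If $\kappa$ is neither slack nor periodic, then its type is $+$ and $\pi(d)\le x_{n_0}<x_{n_i}$. So \eqref{42} is negative.

Finally, let $\kappa$ be periodic with boundary sequence $b$, and suppose that $F_\kappa(wd)>1\ge F_\kappa(e)$. Since $F_\kappa$ is a nonconstant affine function of $\pi$, we have $\pi(b)=\varphi_w(y)$ for some $y$ in the closed segment between $\pi(d)$ and $x_{n_i}$. Thus $y\in H$ and $|\pi(b)-\pi(e)|<\gamma q^{-|w|}$. By \eqref{24} the sequence $b$ begins with $w$. Hence $y=\pi(\sigma^{|w|}b)\in P$, contrary to the choice of $H$.
\medskip

\emph{Fourth step.} We have $w_i^\infty\ne w_1^\infty$ for some $i$, because otherwise $\sigma^{n_0}c=w_1^\infty$. Suitable powers of $w_1$ and $w_i$ are then two different words of equal length, all of whose concatenations lie in $V$. Therefore $h(V)>0$.
\end{proof}

\begin{corollary}\label{c42}
If $V$ contains an aperiodic sequence, then there are boundary sequences $b$ of type $+$ and $b'$ of type $-$ such that $b,b'\in\omega(b)\cap\omega(b')$.
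\end{corollary}

\begin{proof}
The finite set $\mathcal B$ of aperiodic boundary sequences is nonempty by Lemma \ref{l41}. Choose $b_0\in\mathcal B$ for which $\omega(b_0)\cap\mathcal B$ has the fewest elements. By Lemma \ref{l41} this set contains sequences $b$ and $b'$ of the two types. Since $\omega(b)$ and $\omega(b')$ are contained in $\omega(b_0)$, minimality shows that all three sets have the same intersection with $\mathcal B$.
\end{proof}

\section{Critical bases of typical alphabets}\label{s5}

We assume now that $J\ge3$. Let $b$ be a boundary sequence of $\kappa$ at $(A,q)$. The function $F_\kappa(b;\cdot,\cdot)$ is real analytic and $\partial_qF_\kappa\le-F_\kappa/q$. Hence the equation $F_\kappa(b;A',q')=1$ defines, for $A'$ near $A$, an analytic function
\begin{equation*}
q'=R_{\kappa,b}(A'),
\end{equation*}
which is homogeneous of degree zero in the gaps. If $\kappa$ belongs to the $k$th gap, then implicit differentiation in \eqref{21} shows that
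\begin{equation}\label{51}
\frac{\partial R_{\kappa,b}}{\partial g_k}\le0
\quad\text{and}\quad
\frac{\partial R_{\kappa,b}}{\partial g_i}\ge0\quad\text{for}\quad i\ne k.
\end{equation}

\begin{definition}
An alphabet $A$ is \emph{singular} if there is a base $q$ with $h(A,q)=0$ in which two of these functions $R_{\kappa,b}$ and $R_{\kappa',b'}$ do not coincide on any neighbourhood of $A$.
\end{definition}

\begin{lemma}\label{l51}
The set of singular alphabets has dimension at most $J-2$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $(A_0,q_0)$ with $h(A_0,q_0)=0$. By the countable stability of dimension, it suffices to obtain the bound $J-2+2\eta$ for the singular alphabets arising from pairs $(A,q)$ in some neighbourhood of $(A_0,q_0)$.

Fix $1<\theta<q_0$. By Lemma \ref{l22} (c) we may choose $W:=V_{1+\eps}(A_0,q_0)$ with $\#B_n(W)=O(\theta^{\eta n})$. If the neighbourhood is small, all boundary sequences in question lie in $W$. By \eqref{22} we have $q/\rho\le R_{\kappa,b}(A')\le\rho q$. We may therefore assume that all the functions $R_{\kappa,b}$ in question are defined on a fixed closed cube $D$ containing our alphabets, with values in a fixed compact subinterval of $(\theta,\infty)$.

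Each partial derivative of $R_{\kappa,b}$ is bounded on $D$, uniformly in $b$. Moreover, it changes by $O(\theta^{-n})$ when $b$ is replaced by another of our sequences with the same first $n$ letters. For $R_{\kappa,b}$ itself this follows as in \eqref{32}. Its derivatives are polynomials in $1/\partial_qF_\kappa$ and in the derivatives of $F_\kappa$, evaluated on its graph, and the derivatives of $F_\kappa$ have both properties by \eqref{21}.

At a singular alphabet $A$ an analytic function $f=R_{\kappa,b}-R_{\kappa',b'}$ vanishes, but not identically. Hence there are a multi-index $\alpha$, an index $i$ and an integer $M\ge 1$ such that $\psi:=\partial^\alpha f$ satisfies
\begin{equation}\label{52}
\psi(A)=0\quad\text{and}\quad|\partial_i\psi(A)|\ge1/M.
\end{equation}
We may fix $\kappa,\kappa',\alpha,i,M$, as there are countably many choices. Divide $D$ into finitely many cubes on which all the functions $\partial_i\psi$ vary by less than $1/(2M)$, and work in one of these cubes.

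Group the alphabets satisfying \eqref{52} according to the first $n$ letters of $b$ and of $b'$. There are $O(\theta^{2\eta n})$ groups. Let $\psi^*$ be the function attached to one member of a group. Then $|\partial_i\psi^*|\ge1/(2M)$ on the whole cube, while $\psi^*=O(\theta^{-n})$ on the group. In a grid of mesh $\theta^{-n}$ the group therefore meets a bounded number of cells in each column parallel to the $i$th axis. There are $O(\theta^{(J-2)n})$ columns, so our set is covered by $O(\theta^{(J-2+2\eta)n})$ cells.
\end{proof}

For two letters all the functions $R_{\kappa,b}$ are constant, and the situation of Corollary \ref{c42} does occur at the Komornik--Loreti constant. The next lemma shows that for three or more letters it occurs only at singular alphabets.

\begin{lemma}\label{l52}
Let $b$ and $b'$ be boundary sequences of $\kappa=(j,+)$ and $\kappa'=(j',-)$ at $(A,q)$. Assume that each of them contains both letters $j$ and $j'$ infinitely often. Then $R_{\kappa,b}$ and $R_{\kappa',b'}$ do not coincide on any neighbourhood of $A$.
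\end{lemma}

\begin{proof}
Suppose that both are equal to a function $R$ on a ball around $A$. Introduce the power series
\begin{equation*}
u_k(z):=\sum_{i\ge1:\ b_{i+1}>k}z^i,\qquad
v_k(z):=\sum_{i\ge1:\ b'_{i+1}\le k}z^i,\qquad 1\le k\le J-1.
\end{equation*}
For $0<z<1$ the values $u_k$ are nonincreasing in $k$, and the values $v_k$ are nondecreasing. By \eqref{21} the function $z=1/R$ satisfies
\begin{equation*}
g_j=\sum_kg_ku_k(z)\quad\text{and}\quad g_{j'-1}=\sum_kg_kv_k(z).
\end{equation*}
Differentiating, we find that the gradient of $R$ is a positive multiple of each of the two vectors
\begin{equation}\label{53}
(u_1,\ldots,u_{J-1})-\mathbf e_j\quad\text{and}\quad(v_1,\ldots,v_{J-1})-\mathbf e_{j'-1},
\end{equation}
where the $\mathbf e_k$ are the unit vectors.

\emph{The function $R$ is not constant.} Otherwise both vectors vanish, and monotonicity in $k$ gives $j=1$ and $j'=J$. Since $J\ge3$ we also get $u_2=0$. Then the letter $j'=J$ does not occur in $b$, contrary to our assumption.

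\emph{We have $j'=j+1$.} Otherwise the constraints belong to different gaps, and by \eqref{51} all partial derivatives of $R$ are nonnegative. Euler's identity $\sum g_k\,\partial R/\partial g_k=0$ would then make $R$ constant.

The vectors \eqref{53} are thus proportional for all $z$ in some interval. This yields the identities of power series
\begin{equation}\label{54}
(1-u_j)v_k=(1-v_j)u_k,\qquad k\ne j.
\end{equation}
Since $J\ge3$, by symmetry we may assume that $j+1<J$, and we may take $k=j+1$. The series $x:=u_j-u_{j+1}$ and $y:=v_{j+1}-v_j$ record the positions of the letter $j+1$ in $\sigma b$ and $\sigma b'$. So their coefficients are zeroes and ones, with infinitely many ones. Now \eqref{54} reads
\begin{equation*}
(1-x)v_{j+1}=(1+y)u_{j+1}.
\end{equation*}
Here $v_{j+1}\ne0$, and hence $u_{j+1}\ne0$. Since $x^2$ has a coefficient $\ge2$, so does
\begin{equation*}
v_{j+1}=u_{j+1}(1+y)(1+x+x^2+\cdots).
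\end{equation*}
This is impossible, because the coefficients of $v_{j+1}$ are zeroes and ones.
\end{proof}

\begin{lemma}\label{l53}
Let $A$ be nonsingular and $h(A,q)=0$, and assume that some constraint is active. Denote by $R$ the common value near $A$ of all the functions $R_{\kappa,b}$.
\smallskip

(a) If $\ell=g_i$ for some $i$, then $R=1+a_J/g_i$, and all active constraints belong to the $i$th gap.
\smallskip

(b) If $(A,q)$ is separated, then all sequences of $V(A,q)$ are eventually periodic. For $A'$ near $A$ we have $V(A',R(A'))=V(A,q)$, with the same boundary sequences.
\end{lemma}

\begin{proof}
(a) The sequence $iJ^\infty$ is a boundary sequence of $(i,+)$, and its function is $1+a_J/g_i$. This has a positive derivative with respect to every $g_k$ with $k\ne i$. By \eqref{51} no constraint of such a gap can be active.
\smallskip

(b) The first assertion follows from Corollary \ref{c42} and Lemma \ref{l52}. For the second, take $W:=V_{1+\eps}(A,q)$ with $\eps$ small enough for Lemmas \ref{l22} (d) and \ref{l23} (b). For $A'$ near $A$ both subshifts lie in $W$. It is therefore enough to show that, for every $c\in W$, the number $F_\kappa(c)-1$ has the same sign at $(A,q)$ and at $(A',R(A'))$.

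If $\kappa$ is not active, both signs are negative by Lemma \ref{l22} (d). If $\kappa$ has a boundary sequence $b$, then $F_\kappa(b)=1$ at both parameters. Both maps $\pi$ are strictly increasing on $W$, so the sign depends only on the type of $\kappa$ and on the lexicographic order of $c$ and $b$.
\end{proof}

It remains to identify the critical bases with the function $R$.

\begin{lemma}\label{l54}
Let $A$ be nonsingular.\smallskip

(a) Near $A$ the function $A'\mapsto K_{A'}$ solves a fixed equation \eqref{12}. The set $V(A',K_{A'})$ is constant there, and it consists of eventually periodic sequences.
\smallskip

(b) Near $A$ the function $A'\mapsto G_{A'}$ solves a fixed equation \eqref{12}.
\end{lemma}

\begin{proof}
A constraint belonging to a gap $g_k\ge\ell$ satisfies $F_\kappa\le1$ on all sequences. Together with Lemma \ref{l22} (d) this gives, for any $(A,q)$, the implication
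\begin{equation}\label{55}
\text{no constraint of a gap $g_k<\ell$ is active}\ \Longrightarrow\ V_{1+\eps}=V\text{ for small }\eps>0.
\end{equation}

(a) Let $q=K_A$. The entropy is positive in all larger bases. By \eqref{55} and Lemma \ref{l22} (b), some constraint of a gap $g_k<\ell$ is therefore active. By Lemma \ref{l53} (a) the pair $(A,q)$ is separated, so Lemma \ref{l53} (b) applies. For $A'$ near $A$ and $q':=R(A')$ we have $V(A',q')=V$, whence $K_{A'}\ge q'$.

Let $q''>q'$. Parts (a) and (c) of Lemma \ref{l22}, applied at $(A',q')$, show that $V(A',q'')$ contains some $V^{[N]}$. Parts (b) and (c), applied at $(A,q)$, show that $V^{[N]}$ contains $V(A,\tilde q)$ for some $\tilde q>K_A$. Hence $h(A',q'')>0$. This proves that $K_{A'}=R(A')$. The boundary sequences are eventually periodic, so the equation defining $R$ has the form \eqref{12}.
\smallskip

(b) We first note that, for any alphabet, $G_A$ is the smallest base in which $V$ is nontrivial. Indeed, by \eqref{22} and Theorem \ref{t21} a sequence of $V(A,q)$ is a unique expansion in every base of $(q,Q_A]$, so $V(A,q)$ is trivial for $q<G_A$. If $G_A=Q_A$, then $V(A,G_A)$ contains $iJ^\infty$, where $g_i$ is a largest gap. If $G_A<Q_A$, then for every $q>G_A$ the set $V(A,q)$ contains a sequence beginning with neither $11$ nor $JJ$. By compactness so does $V(A,G_A)$.

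Now let $q=G_A\le K_A$. Some constraint is active by Lemma \ref{l22} (e), so the function $R$ of Lemma \ref{l53} is defined, and it solves an equation \eqref{12}. Let $A'$ be near $A$ and $q':=R(A')$. We claim that $V(A',q')$ is a nontrivial subshift of $V$, and that every boundary sequence at $(A,q)$ is also a boundary sequence at $(A',q')$. In the separated case this is contained in Lemma \ref{l53} (b). Otherwise it follows from Lemma \ref{l53} (a), \eqref{55} and Lemma \ref{l22} (b), the boundary sequences being $iJ^\infty$ and $(i+1)1^\infty$.

In particular $G_{A'}\le q'$. If the inequality were strict, then by \eqref{22} the nontrivial subshift $V(A',G_{A'})\subset V$ would contain no boundary sequence at $(A',q')$, and hence none at $(A,q)$. By Lemma \ref{l22} (d) and (b) it would lie in $V(A,\tilde q)$ for some $\tilde q<G_A$, which is impossible. Thus $G_{A'}=R(A')$.
\end{proof}

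\begin{proof}[Proof of Theorem \ref{t11} (d) and of Corollary \ref{c12}]
The alphabets for which both conclusions of Lemma \ref{l54} hold form an open set. Its complement $E$ is closed and consists of singular alphabets, so $\dim E\le J-2$ by Lemma \ref{l51}. The countability of $U(A,K_A)$ follows from Lemma \ref{l54} (a) and Corollary \ref{c24}. This proves (d).

The left side of an equation \eqref{12} is a nonconstant rational function of $q$, with coefficients in the field generated by the digits. Hence $G_A$ and $K_A$ are algebraic for every integer alphabet outside $E$. The set $E$ is invariant under dilations, and its closure meets the simplex $\set{g_k\ge0,\ \sum g_k\le1}$ in a compact set of measure zero. Such a set contains only $o(M^{J-1})$ points of the lattice $M^{-1}\ZZ^{J-1}$, whereas there are $\binom M{J-1}$ alphabets in the corollary.
\end{proof}

\begin{remark}\label{r51}
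The set $E$ is not empty. It contains the alphabet $\set{0,1,\ldots,J-1}$, whose constant is transcendental \cite{KL2,KLD}. For $J=3$ the bound on $\dim E$ is therefore attained, and the parameters $m$ with $\set{0,1,m}\in E$ form a closed subset of $(1,\infty)$ of dimension zero.
\end{remark}

\begin{example}\label{e51}
For $A=\set{0,21,23,43}$ we have $Q_A=64/21$, and $K_A$ is the root $q_0\approx2.8624$ of
\begin{equation*}
21q^3-43q^2-64q+43=0.
\end{equation*}
This is the equation $\pi(44(14)^\infty)=21$.

To see this, let $2.86\le q\le2.865$. Then $\ell>23$ exceeds both $g_1+g_2$ and $g_2+g_3$, so the letters $2$ and $3$ do not occur in $V$. Since
\begin{equation*}
\frac{43q}{q^2-1}<20<\frac{43}q+\frac{43}{q^2},
\end{equation*}
the constraint $(4,-)$ holds for all shifts of a sequence over $\set{1,4}$ exactly when the block $411$ does not occur. As $q>2$, the map $\pi$ is strictly increasing on $\set{1,4}^{\NN}$. The smallest sequence that begins with $44$ and avoids $411$ is $44(14)^\infty$. In the base $q_0$ the constraint $(1,+)$ therefore forces every block $144$ to be followed by $(14)^\infty$, and $V$ is countable. For $q>q_0$ and large $n$, all concatenations of the words $14$ and $144(14)^n$ lie in $V$, so the entropy is positive.
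\end{example}

\end{document}
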